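\documentclass[notitlepage]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\def\SG{{\mathfrak S}}
\def\QM{{\mathbb Q}}
\def\ZM{{\mathbb Z}}
\def\DM{{\mathbb D}}
\def\s{\sigma}
\def\g{\gamma}
\def\l{\lambda}
\def\e{\varepsilon}
\def\Ind{\mathop{\mathrm{Ind}}\nolimits}
\def\Irr{\mathop{\mathrm{Irr}}\nolimits}
\def\des{\mathop{\mathrm{des}}\nolimits}
\def\pair#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Signed compositions and the Eulerian distribution on involutions of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a finite Coxeter group $W$ with set $S$ of simple reflections, and put $n=|S|$. Write $\des(w)$ for the number of $s\in S$ such that $\ell(ws)<\ell(w)$. The {\it Eulerian distribution on involutions} is the polynomial
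$$I_W(x)=\sum_{w\in W,\ w^2=1}x^{\des(w)}.$$
Hultman \cite{hultman} proved that it is palindromic of degree $n$. It therefore has a unique expansion
$$I_W(x)=\sum_{0\le j\le n/2}\g_j\,x^j(1+x)^{n-2j}.$$
It is called {\it $\g$-positive} if all the $\g_j$ are non-negative, a property which implies unimodality (see \cite{athanasiadis}).

In type $A$, Brenti conjectured that $I_W$ is log-concave, and this was disproved in \cite{bbs}. Guo and Zeng \cite{guo-zeng} proved unimodality and conjectured $\g$-positivity, which was established by Wang \cite{wang}. In type $B$, unimodality is due to Moustakas \cite{moustakas} and $\g$-positivity to Cao and Liu \cite{cao-liu}. The polynomial which counts {\it all} the elements of $W$ by descents is $\g$-positive in every type \cite{stembridge}, and one is led to ask whether the same holds for $I_W$. To our knowledge, even the unimodality of $I_W$ was open in type $D$. We answer both questions here.

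\bigskip

\noindent{\bf Theorem.} {\it Let $W$ be a finite Coxeter group.
\begin{itemize}
\item[(a)] The polynomial $I_W(x)$ is unimodal.
\item[(b)] If $W$ is irreducible, then $I_W(x)$ is $\g$-positive if and only if $W$ is not of type $D_4$ or $D_8$.
\end{itemize}}

\bigskip

The theorem is proved in \S\ref{main}. In the two exceptions, only the last coefficient $\g_{n/2}$ is negative: it equals $-4$ and $-16$ respectively.

The main work is in type $D$. Brenti's identity \cite{brenti} expresses the Eulerian polynomial of type $D$ as that of type $B$ minus a term of the same order of magnitude. Its analogue for involutions (Proposition \ref{typeD}) has the same defect, so the results known in types $A$ and $B$ give no lower bound. We get around this with an idea of Bonnaf\'e and Hohlweg \cite{bonnafe-hohlweg}. They regard all the sign changes of the hyperoctahedral group $W_n$ as generators. The parabolic subgroups are then replaced by reflection subgroups indexed by signed compositions, and Solomon's map extends to the algebra of Mantaci and Reutenauer \cite{mantaci-reutenauer}. The characters obtained in this way record the runs of constant sign of a signed permutation. When the Eulerian character of type $D$ is written in terms of them, the large negative term only has the effect of forbidding the first run to have length $1$ (Proposition \ref{runs}).

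The problem then splits into two independent parts. The first reduces to inequalities for the coefficients of Guo and Zeng, which are proved in Section \ref{section A}. The second is present only for even $n$, and comes from the characters of $W_n$ which split on $D_n$. It is treated by a recursion in \S\ref{diagonal}. Together they settle type $D_n$ for $n\ge14$. The last section contains the explicit computations for smaller ranks and for the exceptional groups.

\bigskip

\noindent{\it Remark.} Signed descent compositions already underlie the proof of Moustakas in type $B$, through the quasisymmetric functions of \cite{aaer}. The pairing introduced in \S\ref{splitting} is a form of the Hadamard product of Hilbert series. That this product preserves $\g$-positivity was shown by Br\"and\'en, Ferroni and Jochemko \cite{bfj}.

\section{Involutions and signed compositions}

\subsection{Notation}
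We make our polynomials homogeneous, and write from now on
$$I_W=\sum_{w^2=1}x^{\des(w)}y^{n-\des(w)},\qquad c=x+y,\qquad q=xy,\qquad \s=y-x.$$
Thus $\s^2=c^2-4q$ and $I_W=\sum_j\g_jq^jc^{n-2j}$. For $f,g\in\QM[c,q]$, we write $f\ge g$ if $f-g$ has non-negative coefficients. The same convention applies in $\QM[c,z]$ below. A homogeneous polynomial of known degree is determined by its value at $q=1$, and we often pass to this value.

Let $\partial=\partial/\partial x+\partial/\partial y$, so that $\partial c=2$, $\partial q=c$ and $\partial\s=0$. We set $\Delta=c+q\partial$ and $\nabla=2q\partial$. Then
\begin{equation}\label{operators}
\begin{aligned}
\Delta(c^aq^{j-1})&=j\,c^{a+1}q^{j-1}+2a\,c^{a-1}q^{j},\\
\nabla(c^aq^j)&=2j\,c^{a+1}q^j+4a\,c^{a-1}q^{j+1}.
\end{aligned}
\end{equation}
The symbols $\partial_c$ and $\partial_q$ denote the partial derivatives in $\QM[c,q]$.

\subsection{Counting involutions with characters}
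Let $\omega_W$ be the sum of the irreducible characters of $W$. They are all afforded by real representations, so $\omega_W(v)$ is the number of square roots of $v$ by the theorem of Frobenius and Schur. If $J\subset S$, let $f_J$ be the number of $w\in W$ with $w^2=1$ which have no descent in $J$. The following fact is classical.

\begin{lem}\label{count}
We have
$$f_J=\frac1{|W_J|}\sum_{v\in W_J}\omega_W(v)\qquad\text{and}\qquad I_W=\sum_{J\subset S}x^{|S\setminus J|}\s^{|J|}f_J.$$
\end{lem}

\begin{proof}
The elements counted by $f_J$ are the minimal representatives of those double cosets $W_JwW_J$ which are stable under inversion. Let $V$ be the permutation module on $W/W_J$, with character $\chi$. The number of such double cosets is the trace of the flip on $(V\otimes V)^W$. This trace is $|W|^{-1}\sum_u\chi(u^2)$, the scalar product of $\chi$ and $\omega_W$. The first formula follows by Frobenius reciprocity. The second holds because $x+\s=y$.
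\end{proof}

\subsection{Characters attached to signed compositions}
Let $W_n$ be the group of signed permutations of degree $n$. By Specht's construction \cite[I, Appendix B]{macdonald}, the ring $\bigoplus_n\ZM\Irr W_n$, with the induction product, is the ring of symmetric functions in two alphabets. We label these alphabets by $+$ and $-$, and their union by $\bullet$. The irreducible characters are the products $s_\l^+s_\mu^-$. The trivial character of $W_k$ is $h_k^+$, the non-trivial linear character with kernel $D_k$ is $h_k^-$, and $\Ind_{\SG_k}^{W_k}1=h_k^\bullet$.

A signed composition $C$ determines a reflection subgroup $W_C$, with a factor $W_k$ for each part $k>0$ and a factor $\SG_k$ for each part $-k<0$. The character $\Ind_{W_C}^{W_n}1$ is the corresponding product of the $h_k^+$ and the $h_k^\bullet$ \cite[Appendix]{bonnafe-hohlweg}. For $\e\in\{+,-,\bullet\}$, set $p_\e=h_1^\e$ and
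$$H_\e=\sum_{k\ge0}\s^kh_k^\e,\qquad A_\e=\frac{H_\e-1}{y-xH_\e}=\sum_{\alpha}x^{l(\alpha)-1}\s^{|\alpha|-l(\alpha)}h_\alpha^\e .$$
Here $\alpha$ runs over the non-empty compositions and $l(\alpha)$ is the number of parts. Note that $H_\bullet=H_+H_-$. The series $A_\bullet$ only involves parabolic subgroups, whereas $A_+$ involves the non-parabolic subgroups $W_{\alpha_1}\times W_{\alpha_2}\times\cdots$. Finally, let
$$E=H_+(1+xA_\bullet),\qquad N=\frac c2+qA_\bullet,\qquad T=\frac1{1-qA_+A_-}.$$
The component of degree $n$ of $E$ is $\sum_Jx^{|S\setminus J|}\s^{|J|}\Ind_{W_J}^{W_n}1$, where $S$ is the set of simple reflections of $W_n$.

Let $d_\pm$ be the adjoint of the multiplication by $p_\pm$. It is a derivation, and $d_\pm H_\pm=\s H_\pm$. Put $d=d_++d_-$. The exchange of the two alphabets is denoted by a bar.

\begin{lem}\label{identities}
The following identities hold.
\begin{itemize}
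\item[(a)] $1+xA_\e=\s/(y-xH_\e)$ and $1+yA_\e=H_\e(1+xA_\e)$.
\item[(b)] $A_\e(x+z,y+z)=A_\e/(1-zA_\e)$. In particular, $\partial A_\e=A_\e^2$.
\item[(c)] $d_+A_+=1+cA_++qA_+^2=1+\Delta A_+$.
\item[(d)] $A_\bullet=(A_++A_-+cA_+A_-)T$ and $E=(1+yA_+)(1+xA_-)T$.
\item[(e)] $dE=(\nabla+c)E$ and $dN=\nabla N$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the definition, since $H_\e$ depends only on $y-x$. For (c), we have $d_+A_+=\s^2H_+/(y-xH_+)^2=(1+xA_+)(1+yA_+)$. Substituting (a) in $y-xH_+H_-$ gives $1+xA_\bullet=(1+xA_+)(1+xA_-)T$, whence (d).

As in (c), $dA_\bullet=2(1+xA_\bullet)(1+yA_\bullet)$, and this gives $dN=\nabla N$. It also gives $dE=\bigl(\s+2x(1+yA_\bullet)\bigr)E$, while $\nabla E=2qA_\bullet E$ by (b).
\end{proof}

\subsection{The type $D$}
Let $\Phi$ and $\Psi$ be the $\QM[x,y]$-linear forms defined by
$$\Phi(s_\l^+s_\mu^-)=1,\qquad\Psi(s_\l^+s_\mu^-)=\delta_{\l\mu}.$$
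If $f$ is a series, $\Phi_n(f)$ and $\Psi_n(f)$ are their values on the component of degree $n$ of $f$. Both forms are invariant under the bar, and $\Psi_n=0$ for odd $n$. By Pieri's rule,
\begin{equation}\label{pieri}
\Phi_n(p_+f)=\Phi_{n-1}(f)+\Phi_{n-2}(d_+f),\qquad\Psi_n(p_+f)=\Psi_{n-2}(d_-f).
\end{equation}
We abbreviate $I_{\SG_k}$ to $I_k$ and $I_{W_n}$ to $B_n$. By Lemma \ref{count}, $I_k=\Phi_k(A_+)$ and $B_n=\Phi_n(E)$.

\begin{prop}\label{typeD}
Let $F=E-p_+N$. If $n\ge2$, then $I_{D_n}=\Phi_n(F)+\Psi_n(F)$.
\end{prop}

\begin{proof}
We compute $\sum_Jx^{|S\setminus J|}\s^{|J|}\Ind_{W_J}^{W_n}1$, where $S$ is now the set of simple reflections of $D_n$. There are three cases, according to how many of the two nodes of the fork lie in $J$. Put $h=(H_\bullet-1)/\s$, so that $h(1+xA_\bullet)=A_\bullet$.
\begin{itemize}
\item If there is none, then $W_J=\SG_\alpha$ with $\alpha_1=1$. The contribution is $x^2p_\bullet A_\bullet$.
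\item If there is one, then $W_J$ is $W_n$-conjugate to $\SG_\alpha$ with $\alpha_1\ge2$. The contribution is $2x(h-p_\bullet)(1+xA_\bullet)$.
\item If there are two, then $W_J=D_k\times\SG_\alpha$ with $k\ge2$. The contribution is $(H_++H_--2-\s p_\bullet)(1+xA_\bullet)$.
\end{itemize}
The sum is $E+\bar E-2-cp_\bullet-qp_\bullet A_\bullet$, which agrees with $F+\bar F$ in degrees at least $2$.

By Clifford theory, $\omega_{D_n}$ is the restriction of $\frac12\bigl(\sum_{\l,\mu}s_\l^+s_\mu^-+\sum_\l s_\l^+s_\l^-\bigr)$. Lemma \ref{count} and Frobenius reciprocity then give $I_{D_n}=\frac12(\Phi_n+\Psi_n)(F+\bar F)$.
\end{proof}

We name the two terms, and some auxiliary polynomials, as follows:
$$\Gamma_n=\Phi_n(F),\quad P_r=\Psi_{2r}(F),\quad N_n=\Phi_n(N),\quad e_r=\Psi_{2r}(E),\quad\nu_r=\Psi_{2r}(N).$$
Since $d_+N=d_-N=\frac12\nabla N$, it follows from (\ref{pieri}) that
\begin{equation}\label{explicit}
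\Gamma_n=B_n-N_{n-1}-\tfrac12\nabla N_{n-2},\qquad P_r=e_r-\tfrac12\nabla\nu_{r-1}.
\end{equation}

\subsection{Recurrences}
The first values are $I_1=B_0=e_0=1$, $I_2=B_1=c$, $N_0=\nu_0=c/2$ and $N_1=2q$. The first recurrence below is that of Guo and Zeng \cite{guo-zeng}, and the second is a form of that of Moustakas \cite{moustakas}.

\begin{prop}\label{recurrences}
For $k\ge3$, $n\ge2$ and $r\ge0$, we have
\begin{align*}
kI_k&=\Delta I_{k-1}+\bigl(\Delta^2+(k-2)\s^2\bigr)I_{k-2},\\
nB_n&=(\nabla+c)B_{n-1}+\bigl(\tfrac12(\nabla+c)^2+(n-\tfrac32)\s^2\bigr)B_{n-2},\\
nN_n&=\nabla N_{n-1}+\bigl(\tfrac12\nabla^2+(n-2)\s^2\bigr)N_{n-2},\\
4(r+1)e_{r+1}&=\bigl((\nabla+c)^2+(4r-1)\s^2\bigr)e_r,\\
4(r+1)\nu_{r+1}&=(\nabla^2+4r\s^2)\nu_r.
\end{align*}
\end{prop}

\begin{proof}
Let $f=H_+^iH_-^j$, so that $df=\s(i+j)f$. The identities of Littlewood and Cauchy give
\begin{align*}
\sum_n\Phi_n(f)t^n&=\Bigl(\frac{1+\s t}{1-\s t}\Bigr)^{(i+j)/2}(1-\s^2t^2)^{-(i^2+j^2)/2},\\
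\sum_r\Psi_{2r}(f)t^r&=(1-\s^2t)^{-ij}.
\end{align*}
Differentiating in $t$, we get
\begin{align*}
n\Phi_n(f)&=\s(i+j)\Phi_{n-1}(f)+\s^2(i^2+j^2+n-2)\Phi_{n-2}(f),\\
(r+1)\Psi_{2r+2}(f)&=\s^2(ij+r)\Psi_{2r}(f).
\end{align*}
Now expand Lemma \ref{identities} (a) in powers of $x/y$. This writes $A_+$, $E$ and $N$ as combinations of series $f$ with $j=0$, $i=j+1$ and $i=j$ respectively. In each case, $\s^2(i^2+j^2)$ and $\s^2ij$ are polynomials in $\s(i+j)$ and $\s^2$. It remains to replace $\s(i+j)$ by $d$ and to apply Lemma \ref{identities} (c) and (e).
\end{proof}

\subsection{Splitting along the runs of signs}\label{splitting}
Let $G=(c+2qA_-)T$. The series $A_+G$ is a sum of products of alternating factors $A_+,A_-,A_+,\dots$, one for each run of constant sign. Replacing the first factor by $A_+-p_+$ forbids the first run to have length $1$. The next result is the key step.

\begin{prop}\label{runs}
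If $n\ge3$, then
$$\Gamma_n=\Phi_n\bigl((A_+-p_+)G\bigr)-q\,\Phi_{n-2}(A_+G).$$
\end{prop}

\begin{proof}
Put $O=(A_+-A_-)T$. By Lemma \ref{identities} (d) and the relation $T=1+qA_+A_-T$,
$$E+\bar E=\bigl(2+c(A_++A_-)+2qA_+A_-\bigr)T=2+A_+G+A_-\bar G,$$
$$p_+G+p_-\bar G=cp_\bullet+q\bigl(cp_\bullet A_+A_-+2p_+A_-+2p_-A_+\bigr)T.$$
Compare the second line with $qp_\bullet A_\bullet=qp_\bullet(A_++A_-+cA_+A_-)T$. In degrees at least $2$, we obtain
$$F+\bar F=(A_+-p_+)G+(A_--p_-)\bar G-q(p_+-p_-)O.$$
By (\ref{pieri}), $\Phi_n((p_+-p_-)O)=\Phi_{n-2}((d_+-d_-)O)$. Lemma \ref{identities} (c) gives
$$(d_+-d_-)T=-qO\qquad\text{and}\qquad(d_+-d_-)(A_\pm T)=\pm(1+cA_\pm+qA_+A_-)T.$$
Hence $(d_+-d_-)O=E+\bar E$, and the result follows from the invariance of $\Phi$ under the bar.
\end{proof}

The form $\Phi$ is multiplicative with respect to the two alphabets, so this formula can be evaluated in terms of symmetric groups alone. For $f\in\QM[c,q]$, we set
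$$\tilde f=f(c+2z,\,1+cz+z^2)\in\QM[c,z].$$
This is the value of $f(x+z,y+z)$ at $q=1$. The map $f\mapsto\tilde f$ preserves $\ge$ and sends $\s^2$ to $c^2-4$. If $f=\sum f_iz^i$ and $g=\sum g_iz^i$ lie in $\QM[c,z]$, let
$$\pair fg=\sum_{i\ge0}(2f_i+cf_{i+1})\,g_i .$$
For $k\ge2$, let $C_k=\Phi_k(p_+A_+)$ and $L_k=\tilde I_k-z\tilde C_k$. Then $C_2=2$ and $L_2=c$. For $k\ge3$, (\ref{pieri}) shows that $C_k=I_{k-1}+\Delta I_{k-2}$, and we put
$$\Theta_k=L_k-\tilde I_{k-2}.$$

\begin{prop}\label{convolution}
If $n\ge3$ then, at $q=1$,
$$\Gamma_n=cI_n+cI_{n-2}+\sum_{k=3}^{n-1}\pair{\Theta_k}{\tilde I_{n-k}}.$$
\end{prop}

\begin{proof}
At $q=1$ we have $G=c+\sum_{i\ge0}(2A_+^i+cA_+^{i+1})A_-^{i+1}$. By Lemma \ref{identities} (b), $\Phi_k(A_\pm^{i+1})$ is the coefficient of $z^i$ in $\tilde I_k$. Therefore
\begin{equation}\label{typeB}
\Phi_m(A_+G)=cI_m+\sum_{k=1}^{m-1}\pair{\tilde I_k}{\tilde I_{m-k}}.
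\end{equation}
Similarly,
$$\sum_iz^i(A_+-p_+)A_+^i=\frac{A_+}{1-zA_+}-p_+-\frac{zp_+A_+}{1-zA_+}.$$
The value of $\Phi_k$ on this series is $L_k$ if $k\ge2$, and $0$ if $k=1$. Hence
$$\Phi_n((A_+-p_+)G)=cI_n+\sum_{k=2}^{n-1}\pair{L_k}{\tilde I_{n-k}}.$$
The term $k=2$ equals $2cI_{n-2}$. Now subtract (\ref{typeB}) with $m=n-2$.
\end{proof}

\noindent{\it Remark.} The left side of (\ref{typeB}) is $B_m$. So the theorem of Cao and Liu is an immediate consequence of that of Wang.

\section{Inequalities in symmetric groups}\label{section A}

Let $g_k(a)$ be the coefficient of $c^a$ in $I_k$ at $q=1$. It vanishes unless $0\le a\le k-1$ and $a\equiv k-1\pmod2$. The corresponding monomial is $c^aq^{j-1}$, where $j=(k-a+1)/2$. By Wang's theorem \cite{wang}, $g_k(a)\ge0$. The values for $k\le16$ are listed in Table I.

Put $G_k(a)=a!\,g_k(a)$. By (\ref{operators}), the first recurrence of Proposition \ref{recurrences} reads
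\begin{equation}\label{GZ}
\begin{aligned}
kG_k(a)={}&b_aG_{k-1}(a-1)+2G_{k-1}(a+1)\\
&+\alpha_aG_{k-2}(a-2)+\delta_aG_{k-2}(a)+4G_{k-2}(a+2),
\end{aligned}
\end{equation}
where
$$b_a=aj,\qquad\alpha_a=a(a-1)(j^2+k-2),\qquad\delta_a=(2a-3)(k-a-2)+1.$$

\subsection{Growth of the coefficients}
We set
$$\rho_0=\rho_1=\frac{5k+1}4,\quad\rho_2=k+3,\quad\rho_3=\frac{3k+8}4,\quad\rho_4=\frac{k+25}4,\quad\rho_5=5,$$
and $\rho_a=0$ for $a\ge6$.

\begin{lem}\label{ratio}
If $k\ge13$, then $G_k(a+2)\ge\rho_aG_k(a)$ for all $a\ge0$.
\end{lem}

\begin{proof}
For $13\le k\le16$, this is read from Table I. Let $k\ge17$ and $a\le5$, and argue by induction. We denote by $\rho'_a$ and $\rho''_a$ the values of $\rho_a$ at $k-1$ and $k-2$. Use (\ref{GZ}) to write $k(G_k(a+2)-\rho_aG_k(a))=X_1+X_2$, where $X_i$ collects the terms in $G_{k-i}$. Terms with a negative index are omitted.

By induction, $X_1\ge\beta_aG_{k-1}(a+1)$, where
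$$\beta_a=2\rho'_{a+1}+b_{a+2}-2\rho_a-b_a\rho_a/\rho'_{a-1}.$$
Explicitly,
\begin{align*}
\beta_0&=k-\frac72,&\beta_1&=k+\frac12-\frac{k(5k+1)}{10k-8},\\
\beta_2&=\frac{7k^2-123k+100}{10k-8},&\beta_3&=\frac{3k-4}2-\frac{3(k-2)(3k+8)}{8(k+2)},\\
\beta_4&=\frac{5k-35}2-\frac{2(k-3)(k+25)}{3k+5},&\beta_5&=\frac{7k-62}2-\frac{50(k-4)}{k+24}.
\end{align*}
All these numbers are positive for $k\ge17$.

In the same way,
$$X_2\ge(4\rho''_{a+2}+\delta_{a+2}-4\rho_a)\,G_{k-2}(a+2)+\bigl(\alpha_{a+2}-\rho_a\delta_a-\alpha_a\rho_a/\rho''_{a-2}\bigr)G_{k-2}(a).$$
For $a=0,\dots,5$, the first coefficient equals
$$0,\quad k-13,\quad2k-18,\quad4k-36,\quad8k-96,\quad11k-118,$$
so it is non-negative. The second is positive for $a\le1$, because then $\delta_a<0$ and $\alpha_a=0$.

Let $2\le a\le5$. The ratios $\rho_a/\rho''_{a-2}$ and $\alpha_a/\alpha_{a+2}$ decrease with $k$, and their product is less than $1/3$ at $k=17$. Moreover, we have the quadratic inequalities
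$$\rho_a\delta_a\le\tfrac16(a+1)(a+2)(k-a-1)^2\le\tfrac23\alpha_{a+2}\qquad(k\ge17).$$
Hence $X_2\ge0$.
\end{proof}

\begin{lem}\label{monotone}
We have $I_{k+1}\ge cI_k$ for all $k\ge1$.
\end{lem}

\begin{proof}
Let $Y_k=I_{k+1}-cI_k$. Table I shows that $Y_k\ge0$ for $k\le15$. Let $k\ge16$ and argue by induction. We have $\Delta(cf)=c\Delta f+2qf$ and $\Delta^2(cf)=c\Delta^2f+4q\Delta f+2qcf$. Proposition \ref{recurrences} therefore gives
$$(k+1)Y_k=(\Delta-c)Y_{k-1}+\bigl(\Delta^2+(k-1)\s^2+2q-c^2\bigr)Y_{k-2}+4q\Delta I_{k-2}.$$
The first and last terms are $\ge0$. The operator in the middle term sends a monomial $c^aq^{i-1}$ of $Y_{k-2}$, for which $k=a+2i$, to
$$(i^2+k-2)c^{a+2}q^{i-1}+\bigl((2a-3)(2i-1)+3\bigr)c^aq^i+4a(a-1)c^{a-2}q^{i+1}.$$
So the coefficient of $c^a$ in $Y_k$ is non-negative for $a\ge2$.

For $a=0$, this coefficient is $g_{k+1}(0)\ge0$. For $a=1$, it is $G_{k+1}(1)-G_k(0)$. By (\ref{GZ}) and Lemma \ref{ratio},
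$$(k+1)G_{k+1}(1)\ge2G_k(2)+(3-k)G_{k-1}(1)+4G_{k-1}(3)\ge(k+1)G_k(0).$$
This completes the induction.
\end{proof}

\subsection{The polynomials $\Theta_n$}
For $n\ge3$, define $U_n$ and $V_n$ by
\begin{equation}\label{UV}
nU_n=(1+q\partial_q)C_n+(n-2)cI_{n-2},\qquad nV_n=\partial_cC_n-2(n-2)I_{n-2}.
\end{equation}
Euler's relation gives $2U_n+cV_n=C_n$. Since $nI_n=\Delta C_n+(n-2)\s^2I_{n-2}$, we also have $cU_n+2qV_n=I_n$. Consequently,
\begin{equation}\label{L}
L_n=c\,\tilde U_n+(2+cz)\tilde V_n.
\end{equation}

\begin{prop}\label{theta}
If $n\ge8$, then $\Theta_n\ge\frac12\tilde I_{n-2}$. If $n\ge12$, then $\Theta_n\ge\tilde I_{n-2}$.
\end{prop}

\begin{proof}
Put $k=n-2$. Let $\theta=3/2$ if $n\le11$, and $\theta=2$ otherwise. We must show that $L_n\ge\theta\tilde I_k$. It is enough to check that $V_n\ge0$ and to find $Z\ge0$ in $\QM[c,q]$ such that
$$U_n\ge cqZ\qquad\text{and}\qquad2V_n+\s^2Z\ge\theta I_k.\leqno{(*)}$$
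Indeed, $\tilde c\tilde q\ge c$, so (\ref{L}) will give $L_n\ge c^2\tilde Z+2\tilde V_n\ge(c^2-4)\tilde Z+2\tilde V_n\ge\theta\tilde I_k$. Note that, by (\ref{UV}) and (\ref{operators}),
$$nU_n\ge(1+q\partial_q)\Delta I_k\ge\sum_a2a(j+1)\,g_k(a)\,c^{a-1}q^j.\leqno{(**)}$$

If $8\le n\le14$, take $Z=\theta c^{n-5}$. The first inequality of $(*)$ follows from the term $a=k-1$ of $(**)$. The second, and the fact that $V_n\ge0$, are read from Tables I and II.

Now let $n\ge15$, so that $k\ge13$, and write $g=g_k$. The coefficient of $c^a$ in $nV_n$ is
$$(a+1)g_{k+1}(a+1)+2(a+1)(a+2)g(a+2)+\bigl((a+1)j-2k\bigr)g(a).$$
By Lemma \ref{monotone} and the relation $k=a+2j-1$, it is at least
$$2(a+1)(a+2)g(a+2)+(a-3)(j-1)g(a).$$
This is non-negative, obviously if $a\ge3$, and by Lemma \ref{ratio} if $a\le2$. So $V_n\ge0$.

Let $m_a=n-(a-3)(j-1)=8-(a-5)(j-2)$. Put $m_a^+=\max(m_a,0)$ if $6\le a\le k-1$, and $m_a^+=0$ otherwise. We always have $m_a^+\le a+3$. Take
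$$Z=\frac2n\sum_am_a^+\,g(a)\,c^{a-2}q^{j-1}.$$
Then $U_n\ge cqZ$ by $(**)$. The coefficient of $c^a$ in $n(V_n+\frac12\s^2Z-I_k)$ is at least
$$\bigl(2(a+1)(a+2)-4m_{a+2}^+\bigr)g(a+2)-(m_a-m_a^+)\,g(a).$$
We check that this number is non-negative whenever $a\equiv k-1\pmod 2$.
\begin{itemize}
\item For $a\ge6$, it is so because $m_{a+2}^+\le a+5$.
\item For $a=0,1,2,3$, the values of $m_a$ are $(5k+1)/2$, $2k$, $(3k+1)/2$ and $k+2$. Each is at most $2\rho_a$, so Lemma \ref{ratio} applies.
\item For $a=4$, we have $m_4=(k+9)/2$ and $m_6=(25-k)/2$. By Lemma \ref{ratio}, we need $(60-4m_6^+)\rho_4\ge30m_4$. This is clear if $k\ge25$, and amounts to $k^2\ge145$ if $k\le25$.
\item For $a=5$, we have $k\ge14$, $m_5=8$ and $m_7=18-k\le4$. It suffices to note that $68\rho_5\ge42\cdot8$.
\end{itemize}
This proves $(*)$.
\end{proof}

The remaining $\Theta_n$ are computed from the definition:
\begin{equation}\label{small}
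\begin{aligned}
\Theta_3={}&(c^2-1)+2cz,\\
\Theta_4={}&c^3+(5c^2-2)z+5cz^2,\\
\Theta_5={}&(c^4+c^2+2)+(8c^3+3c)z+(19c^2-2)z^2+13cz^3,\\
\Theta_6={}&(c^5+4c^3+5c)+(12c^4+19c^2+6)z+(48c^3+21c)z^2\\
&+(74c^2-2)z^3+38cz^4,\\
\Theta_7={}&(c^6+5c^4+16c^2-2)+(16c^5+58c^3+40c)z\\
&+(96c^4+152c^2+20)z^2+(248c^3+116c)z^3+(282c^2+6)z^4+116cz^5.
\end{aligned}
\end{equation}
Each of them has exactly one negative term.

\section{Even-signed permutations}

\subsection{The sum over all bipartitions}

\begin{prop}\label{Gamma}
If $n\ge14$, then $\Gamma_n\ge0$.
\end{prop}

\begin{proof}
We use Proposition \ref{convolution}. By Proposition \ref{theta}, the terms with $k\ge8$ are $\ge0$. By (\ref{small}),
$$\Theta_3\ge-1,\quad\Theta_4\ge-2z,\quad\Theta_5\ge2-2z^2,\quad\Theta_6\ge-2z^3,\quad\Theta_7\ge-2.$$

For $1\le l\le4$, we compensate the negative part of the term $k=l+2$ by the term $k=n-l$, which has $k\ge10$. Write $\tilde I_{n-l-2}=g=\sum g_iz^i$. We have $\tilde I_1=1$, $\tilde I_2=c+2z$, $\tilde I_3=(c+2z)^2$ and $\tilde I_4\ge15cz^2+10z^3$. Since $n-2\ge12$, Proposition \ref{theta} gives
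\begin{align*}
\pair{\Theta_{n-1}}{\tilde I_1}&\ge2g_0=\pair1g&&(l=1),\\
\pair{\Theta_{n-2}}{\tilde I_2}&\ge2cg_0+4g_1=\pair{2z}g&&(l=2),\\
\pair{\Theta_{n-3}}{\tilde I_3}&\ge4cg_1+4g_2\ge\pair{2z^2}g&&(l=3),\\
\pair{\Theta_{n-4}}{\tilde I_4}&\ge15cg_2+10g_3\ge\pair{2z^3}g&&(l=4).
\end{align*}

There remains $\pair2{\tilde I_{n-5}}-\pair2{\tilde I_{n-7}}=4(I_{n-5}-I_{n-7})$. This is the value of $4\Theta_{n-5}$ at $z=0$, which is $\ge0$ because $n-5\ge8$.
\end{proof}

\subsection{The sum over the diagonal}\label{diagonal}
In this subsection, $n=2r\ge2$. Put $\zeta_r=\frac12\nabla\nu_{r-1}$, so that $P_r=e_r-\zeta_r$. Applying $\nabla$ to the last recurrence of Proposition \ref{recurrences}, we get
\begin{equation}\label{relation}
n\nabla\nu_r=\bigl(\nabla^2+(2n-4)\s^2\bigr)\zeta_r.
\end{equation}
Let $v_r=(e_r,\nu_r,\zeta_r)$ and $\DM(e,\nu,\zeta)=\bigl((\nabla+c)e,\ \nabla\nu,\ \nabla\zeta+\nu\bigr)$. Then Proposition \ref{recurrences} and (\ref{relation}) combine into
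$$(2n+4)v_{r+1}=\DM^2v_r+2n\s^2v_r-\s^2(e_r,0,4\zeta_r).$$

We change coordinates over the field $\QM(c,q)$, defining $(M,Q,R)$ by
$$e=R+cQ+(c^2+4q)M,\qquad2\nu=cR+4qQ+8qcM,\qquad2\zeta=R+cQ+8qM.$$
The point of this choice is that
\begin{equation}\label{P}
e-\zeta=\tfrac12(R+cQ)+c^2M,
\end{equation}
and that $\DM$ becomes a positive operator:
$$\DM(M,Q,R)=\bigl((\nabla+c)M+Q,\ \nabla Q+R+8qM,\ \nabla R+8qcM\bigr).$$
The coordinates of $\s^2(e,0,4\zeta)$ are $(e-8\zeta,\ 8c\zeta,\ 32q\zeta-8qe)$. So, if $(M,Q,R)$ and $(M',Q',R')$ are the coordinates of $v_r$ and $v_{r+1}$, then
\begin{align*}
(2n+4)M'&=\bigl((\nabla+c)^2+2n\s^2+36q-c^2\bigr)M+(2\nabla+4c)Q+4R,\\
(2n+4)Q'&=(\nabla^2+2n\s^2+8q-4c^2)Q+(2\nabla-4c)R+16q\nabla M,\\
(2n+4)R'&=(\nabla^2+2n\s^2-8q)R+(16qc\nabla+32qc^2-64q^2)M.
\end{align*}

The coordinates of $v_1=(2q,qc,q)$ are $(0,0,2q)$. Hence $M$, $Q$ and $R$ are always polynomials, of degrees $n-2$, $n-1$ and $n$, and $q$ divides $R$. Let $M_a$, $Q_a$ and $R_a$ be their coefficients of $c^a$ at $q=1$. In particular $R_n=0$. By (\ref{operators}),
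\begin{equation}\label{system}
\begin{aligned}
(2n+4)M'_a={}&\bigl((n-a+1)^2+2n-1\bigr)M_{a-2}\\
&+\bigl(4(n-a-1)(2a-1)+28\bigr)M_a+16(a+1)(a+2)M_{a+2}\\
&+2(n-a+2)Q_{a-1}+8(a+1)Q_{a+1}+4R_a,\\
(2n+4)Q'_a={}&\bigl((n-a+1)^2+2n-4\bigr)Q_{a-2}\\
&+4(n-a-1)(2a-1)Q_a+16(a+1)(a+2)Q_{a+2}\\
&+2(n-a-1)(R_{a-1}+8M_{a-1})+8(a+1)(R_{a+1}+8M_{a+1}),\\
(2n+4)R'_a={}&\bigl((n-a+2)^2+2n\bigr)R_{a-2}\\
&+\bigl(4(n-a)(2a-1)-8\bigr)R_a+16(a+1)(a+2)R_{a+2}\\
&+16(n-a+2)M_{a-2}+64(a-1)M_a.
\end{aligned}
\end{equation}

\begin{prop}\label{Psi}
If $r\ge5$, then $P_r\ge0$.
\end{prop}

\begin{proof}
In view of (\ref{P}), it is enough to prove by induction on $r\ge5$ that $M,Q,R\ge0$ and that
\begin{itemize}
\item[(i)] $8R_2\ge(n+2)R_0+16M_0$;
\item[(ii)] $8M_2\ge(n-8)M_0$;
\item[(iii)] $Q_1\le(r-3)R_2+12R_4$.
\end{itemize}
For $r=5$, this is read from Table III. Assume that it holds for some $r\ge5$.

If $a\ge1$, every term on the right of (\ref{system}) is non-negative. For $a=0$, we have
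\begin{align*}
(2n+4)R'_0&=32R_2-(4n+8)R_0-64M_0,\\
(2n+4)M'_0&=32M_2-(4n-32)M_0+8Q_1+4R_0,
\end{align*}
and these are non-negative by (i) and (ii). So $M',Q',R'\ge0$. We also record that
\begin{align*}
(2n+4)R'_2&=n(n+2)R_0+(12n-32)R_2+192R_4+16nM_0+64M_2,\\
(2n+4)R'_4&\ge(n-2)^2R_2+(28n-120)R_4+16(n-2)M_2+192M_4,\\
(2n+4)M'_2&\ge(12n-8)M_2+2nQ_1+4R_2,\\
(2n+4)Q'_1&=4(n-2)Q_1+96Q_3+2(n-2)(R_0+8M_0)+16(R_2+8M_2).
\end{align*}

Let us prove (i) for $r+1$. The formulas above give
$$(2n+4)\bigl(8R'_2-(n+4)R'_0-16M'_0\bigr)\ge128\bigl((r-3)R_2+12R_4-Q_1\bigr),$$
since the coefficient of $M_2$ on the left is $0$, and those of $R_0$ and $M_0$ are positive. We conclude by (iii).

For (ii), we have
$$(2n+4)\bigl(8M'_2-(n-6)M'_0\bigr)\ge32R_2-4(n-6)R_0,$$
which is non-negative by (i).

For (iii), we first bound $Q_3$. The coefficient of $c^2$ in (\ref{relation}) gives
$$(24n-96)Q_3=96R_4+768M_4+(n-2)(R_0+8M_0)-4R_2-32M_2-(2n^2-6n+4)Q_1.$$
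Since $n\ge10$, it follows that $96Q_3\le64R_4+512M_4+6(R_0+8M_0)$. Using (iii) to bound $Q_1$, we get
\begin{align*}
(2n+4)Q'_1\le{}&(2n+2)(R_0+8M_0)+\bigl(2(n-2)(n-6)+16\bigr)R_2\\
&+(48n-32)R_4+128M_2+512M_4.
\end{align*}
Term by term, this is at most $(2n+4)(3R'_2+12R'_4)$. As $r-2\ge3$, this proves (iii) for $r+1$.
\end{proof}

\subsection{Main result}\label{main}

\begin{thm}\label{theorem D}
Let $n\ge4$. The polynomial $I_{D_n}(x)$ is unimodal. It is $\g$-positive if and only if $n\notin\{4,8\}$.
\end{thm}

\begin{proof}
By Proposition \ref{typeD}, $I_{D_n}$ equals $\Gamma_n$ if $n$ is odd, and $\Gamma_n+P_{n/2}$ if $n$ is even. So it is $\g$-positive for $n\ge14$, by Propositions \ref{Gamma} and \ref{Psi}.

For $4\le n\le13$, the coefficients $\g_j$ are listed in Table IV. They are non-negative except when $n=4$ or $n=8$. In these two cases, the coefficients of $I_{D_n}(x)$ are
$$1,12,18,12,1\qquad\text{and}\qquad1,75,1036,4189,6438,4189,1036,75,1,$$
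and both sequences are unimodal.
\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
Part (b) holds in type $A$ by \cite{wang}, in type $B$ by \cite{cao-liu} or (\ref{typeB}), and in type $D$ by Theorem \ref{theorem D}. The other types are treated in \S\ref{exceptional}. In particular, $I_W$ is unimodal whenever $W$ is irreducible.

Finally, $I_{W\times W'}=I_WI_{W'}$, and a product of palindromic unimodal polynomials with non-negative coefficients is unimodal. This proves (a).
\end{proof}

\section{Explicit computations}

\subsection{Classical groups of small rank}
Table I is obtained from (\ref{GZ}) (see also \cite{guo-zeng}), Table II from (\ref{UV}) and Table III from (\ref{system}). Table IV is obtained from Propositions \ref{typeD} and \ref{recurrences} and from (\ref{explicit}). As a check on Tables I and IV, the sum $\sum_j2^{\mathrm{rank}-2j}\g_j$ is the number of involutions of the group.

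\begin{center}
{\small\begin{tabular}{|c||r|r|r|r|r|r|r|r|}
\hline
$k$&$\g_0$&$\g_1$&$\g_2$&$\g_3$&$\g_4$&$\g_5$&$\g_6$&$\g_7$\\
\hline\hline
1, 2&1&&&&&&&\\
3&1&0&&&&&&\\
4&1&1&&&&&&\\
5&1&2&2&&&&&\\
6&1&4&6&&&&&\\
7&1&6&18&0&&&&\\
8&1&9&39&18&&&&\\
9&1&12&79&78&20&&&\\
10&1&16&141&272&124&&&\\
11&1&20&239&722&668&32&&\\
12&1&25&379&1716&2560&700&&\\
13&1&30&579&3626&8360&4800&440&\\
14&1&36&849&7160&23536&24160&5480&\\
15&1&42&1211&13206&59824&95680&44632&2176\\
16&1&49&1680&23263&139457&325572&257964&44376\\
\hline
\end{tabular}}

\medskip
{\bf Table I. The polynomials $I_k$}, with $\g_j=g_k(k-1-2j)$
\end{center}

\bigskip

\begin{center}
{\small\begin{tabular}{|c||l|}
\hline
$n$&$V_n$ at $q=1$\\
\hline\hline
8&$6c^3+6c$\\
9&$9c^4+19c^2+10$\\
10&$12c^5+52c^3+48c$\\
11&$16c^6+108c^4+204c^2+16$\\
12&$20c^7+208c^5+620c^3+280c$\\
13&$25c^8+358c^6+1652c^4+1564c^2+220$\\
14&$30c^9+588c^7+3828c^5+6560c^3+2280c$\\
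\hline
\end{tabular}}

\medskip
{\bf Table II. The polynomials $V_n$}
\end{center}

\bigskip

\begin{center}
{\footnotesize\begin{tabular}{|c||l|l|l|}
\hline
$r$&$M$&$Q$&$R$\\
\hline\hline
1&$0$&$0$&$2$\\
2&$1$&$0$&$2c^2-4$\\
3&$2c^2$&$4c$&$2c^4+8$\\
4&$3c^4+11c^2+8$&$14c^3+24c$&$2c^6+14c^4+56c^2-16$\\
5&$4c^6+50c^4+150c^2+24$&$32c^5+232c^3+240c$&$2c^8+40c^6+348c^4+336c^2+96$\\
\hline
\end{tabular}}

\medskip
{\bf Table III. The coordinates of $v_r$ at $q=1$}
\end{center}

\bigskip

\begin{center}
{\small\begin{tabular}{|c||r|r|r|r|r|r|r|}
\hline
$n$&$\g_0$&$\g_1$&$\g_2$&$\g_3$&$\g_4$&$\g_5$&$\g_6$\\
\hline\hline
4&1&8&$-4$&&&&\\
5&1&14&6&&&&\\
6&1&29&56&0&&&\\
7&1&42&208&60&&&\\
8&1&67&606&704&$-16$&&\\
9&1&89&1360&3440&776&&\\
10&1&126&2915&13504&9904&192&\\
11&1&159&5405&40684&63840&11600&\\
12&1&210&9891&112928&314968&166464&3904\\
13&1&256&16466&271335&1212764&1310192&196512\\
\hline
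\end{tabular}}

\medskip
{\bf Table IV. The polynomials $I_{D_n}$}
\end{center}

\subsection{Dihedral and exceptional groups}\label{exceptional}
In the dihedral group of order $2m$, with $m\ge3$, we have $\g_1=m-3$ if $m$ is odd and $\g_1=m-2$ if $m$ is even. The group $H_3$ has $32$ involutions, counting the identity, so $\g_1=12$ by symmetry.

For the other groups, let $\mu_k=\sum_{|J|=k}f_J$. By Lemma \ref{count},
\begin{equation}\label{moments}
\sum_k\mu_kt^k=\sum_j\g_j(1+t)^j(2+t)^{n-2j},\qquad\g_0=1.
\end{equation}
This determines the $\g_j$ from $\mu_0$ and $\mu_2$ in rank $4$, from $\mu_0$, $\mu_2$ and $\mu_4$ in ranks $6$ and $7$, and from $\mu_0$, $\mu_2$, $\mu_4$ and $\mu_7$ in rank $8$. We compute the $f_J$ from the first formula of Lemma \ref{count}.

\medskip

\noindent{\it Type $F_4$.} We have $\omega_W(1)=140$. Among the non-trivial elements of the parabolic subgroups of rank $2$, those of order $3$ have $8$ square roots, the longest element of $B_2$ has $12$, and the others have none. So $\mu_2=3\cdot35+2\cdot26+19=176$.

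\medskip

\noindent{\it Type $H_4$.} We have $\omega_W(1)=572$. The rotations of order $2$, $3$ and $5$ in the parabolic subgroups of rank $2$ have $4$, $8$ and $12$ square roots. So $\mu_2=3\cdot144+2\cdot98+62=690$.

\medskip

\noindent{\it Types $E_6$, $E_7$ and $E_8$.} We use the names and the sizes of the conjugacy classes given by Carter \cite{carter}. They determine the number of square roots of each element. We write $4A_1$ for the class of the longest element of a parabolic subgroup of type $A_1^4$, and $4A_1^*$ for that of a parabolic subgroup of type $D_4$.

The upper part of Table V gives the non-zero values of $\omega_W$ on the non-trivial elements of reflection length at most $4$. The lower part gives the number of elements of $W_J$ in each of these classes. Moreover, $\omega_W(1)$ equals $892$, $10208$ and $199952$ in the three types.

\begin{center}
{\small\begin{tabular}{|c||r|r|r|r|r|r|r|r|}
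\hline
&$2A_1$&$A_2$&$4A_1$&$4A_1^*$&$A_2+2A_1$&$2A_2$&$A_4$&$D_4(a_1)$\\
\hline\hline
$\omega_{E_6}$&20&22&&12&2&16&2&12\\
$\omega_{E_7}$&128&152&0&96&8&32&8&48\\
$\omega_{E_8}$&1264&1784&48&528&40&140&52&384\\
\hline\hline
$A_1^2$&1&.&.&.&.&.&.&.\\
$A_2$&.&2&.&.&.&.&.&.\\
\hline
$A_1^4$&6&.&1&.&.&.&.&.\\
$A_2A_1^2$&7&2&.&.&2&.&.&.\\
$A_2^2$&9&4&.&.&.&4&.&.\\
$A_3A_1$&9&8&.&.&.&.&.&.\\
$A_4$&15&20&.&.&.&.&24&.\\
$D_4$&18&32&.&1&.&.&.&12\\
\hline
$A_4A_2A_1$&58&22&45&.&190&40&24&.\\
$A_4A_3$&78&28&45&.&300&160&24&.\\
$A_6A_1$&126&70&105&.&630&280&504&.\\
$A_7$&210&112&105&.&1680&1120&1344&.\\
$D_5A_2$&130&82&180&5&700&160&384&60\\
$E_6A_1$&306&240&540&45&3600&480&5184&540\\
\hline
\end{tabular}}

\medskip
{\bf Table V. Square roots and parabolic subgroups in type $E$}
\end{center}

\medskip

This gives the values of $f_J$ in ranks $2$ and $4$. In Table VI, each of them is preceded by the number of subsets $J$ of the given type.

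\begin{center}
{\small\begin{tabular}{|c||r|r|r|}
\hline
$W_J$&$E_6$&$E_7$&$E_8$\\
\hline\hline
$A_1^2$&$10\times228$&$15\times2584$&$21\times50304$\\
$A_2$&$5\times156$&$6\times1752$&$7\times33920$\\
\hline
$\mu_2$&3060&49272&1293824\\
\hline\hline
$A_1^4$&&$2\times686$&$7\times12974$\\
$A_2A_1^2$&$5\times45$&$12\times476$&$28\times8852$\\
$A_2^2$&$1\times34$&$4\times336$&$8\times6084$\\
$A_3A_1$&$4\times26$&$11\times262$&$20\times4700$\\
$A_4$&$4\times14$&$5\times128$&$6\times2132$\\
$D_4$&$1\times11$&$1\times94$&$1\times1484$\\
\hline
$\mu_4$&430&12044&495622\\
\hline
\end{tabular}}

\medskip
{\bf Table VI. The numbers $f_J$ in ranks $2$ and $4$}
\end{center}

\medskip

It remains to compute $\mu_7$ in type $E_8$. The last six subgroups of Table V also contain squares of reflection length $6$. On these, $\omega_W$ takes the following values:
\begin{itemize}
\item $4$ on $A_4+A_2$, $A_4+2A_1$, $2A_2+2A_1$ and $A_6$;
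\item $8$ on $2A_3$ and $E_6(a_1)$;
\item $24$ on $A_2+4A_1$ and $D_4(a_1)+A_2$;
\item $48$ on $E_6(a_2)$, and $80$ on $3A_2$.
\end{itemize}
In the order of Table V, these elements contribute $640$, $2496$, $4896$, $43872$, $6832$ and $113536$ to $\sum_{v\in W_J}\omega_W(v)$. Hence
$$f_J=229,\ 135,\ 58,\ 25,\ 54,\ 18.$$
The permutation characters on the cosets of $D_7$ and $E_7$ are multiplicity free, with $10$ and $5$ constituents, so $f_J=10$ and $f_J=5$ for them. Therefore $\mu_7=534$.

Solving (\ref{moments}), we obtain Table VII. All its entries are positive.

\begin{center}
{\small\begin{tabular}{|c||r|r|r|r|r|}
\hline
$W$&$\g_0$&$\g_1$&$\g_2$&$\g_3$&$\g_4$\\
\hline\hline
$H_3$&1&12&&&\\
$F_4$&1&28&12&&\\
$H_4$&1&110&116&&\\
$E_6$&1&34&64&28&\\
$E_7$&1&122&644&512&\\
$E_8$&1&518&7022&12816&2928\\
\hline
\end{tabular}}

\medskip
{\bf Table VII. The polynomials $I_W$ in exceptional types}
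\end{center}

\end{document}
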